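\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\ind{\mathbf{1}}
\def\deq{\stackrel{\mathcal{L}}{=}}

\title{Persistence exponents from Lindley's recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G50, 60G10, 60G15, 60K37}
\keywords{Lindley's recursion, Long-range dependence, Persistence, Random scenery, Random walk.}

\begin{document}

\begin{abstract}
Aurzada and Guillotin-Plantard determined the persistence exponent of random walks in Gaussian scenery and of sums of stationary Gaussian sequences with non-negative correlations. We give a short proof of their theorems. It consists in taking two moments in Lindley's recursion for the running maximum. It covers both models at once and needs neither a scaling limit nor a Gaussian comparison inequality. A separate complement gives the exact order of the persistence probability in the second model.
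\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $(X_i)_{i\ge0}$ be a stationary sequence, let $Z_0:=0$ and $Z_n:=X_1+\dots+X_n$. The persistence probability of $Z$ is
$$
p_T:=\PP\Big[\max_{k=1,\ldots,T}Z_k\le0\Big].
$$
When $p_T=T^{-\theta+o(1)}$, one calls $\theta$ the persistence exponent; see \cite{AS} for a survey.

Aurzada and Guillotin-Plantard \cite{AG} found $\theta$ for the two models described below. They adapted Molchan's exponential functional \cite{Molchan} to discrete time and combined it with functional limit theorems, maximal inequalities and Slepian's lemma. Together with P\`ene \cite{AGP}, they later obtained better bounds, for many more processes, by comparing $Tp_T$ directly with the expected maximum. This is the simplest earlier proof that we know. Its lower bound counts the records of the reversed path on the event that no increment is too large, and then controls the cost of this restriction. The growth of the expected maximum is a hypothesis there, which is checked for each model with the help of its scaling limit.

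Our starting point is Lindley's recursion \cite{Lindley} for $M_n:=\max(Z_0,\ldots,Z_n)$:
$$
M_{n+1}\deq(X_0+M_n)^+ .
$$
Here $x^\pm:=\max(\pm x,0)$. The first two moments of this identity show that $\EE[(X_0+M_n)^-]$ has the order $\|Z_n\|_2/n$. Both bounds on $p_n$ follow by looking at the single increment $X_0$. No records are counted and no scaling limit is used. The only correlation inequality needed is Chebyshev's, for monotone functions of one real variable. The only limit theorem needed is the classical one for the return probability of a random walk.

The ingredients have the following origins. Taking two moments in Lindley's recursion is a standard device of queueing theory, see Kingman \cite{Kingman}. Lyu and Sivakoff \cite[Lemma~2.1 and Theorem~1]{LS} obtained the first moment identity by time reversal and applied it to persistence probabilities integrated over the level. A similar telescoping sum appears in \cite{AGP}, as does the use of positive dependence to change the level. The second moment computation is the induction of Newman and Wright \cite[Theorem~2]{NW}. Our contribution is to observe that these steps, applied to one recursion, already give the two-sided bounds. We claim no novelty for the rates in Theorems~\ref{thm:one}--\ref{thm:seq}, for which see \cite[Sections~3 and~4]{AGP}.

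The results are stated in Sections~\ref{sec:resrwrs}--\ref{sec:ressharp}, where Theorems~\ref{thm:one}--\ref{thm:tau} are numbered as in \cite{AG}. Section~\ref{sec:lemma} contains the main argument, and Sections~\ref{sec:rwrs} and~\ref{sec:seq} apply it to the two models. The last two sections prove the additional Theorems~\ref{thm:tau} and~\ref{thm:sharp}. Throughout, $c$ and $C$ are positive constants that depend only on the model and may change from line to line.

\subsection{Random walks in random scenery}\label{sec:resrwrs}
Let $S=(S_n)_{n\ge0}$ be a random walk on $\ZZ^d$ with i.i.d.\ steps and $S_0=0$. Let $(\xi_x)_{x\in\ZZ^d}$ be i.i.d.\ standard normal variables, independent of $S$. The random walk in random scenery (RWRS) of Kesten and Spitzer \cite{KS} and Borodin \cite{Borodin} is
$$
Z_n=\sum_{i=1}^n\xi_{S_i}.
$$

\begin{thm}\label{thm:one}
Let $d=1$, and let the steps of $S$ be centered and in the normal domain of attraction of a strictly stable law of index $\alpha\in(1,2]$. Then, for $T\ge2$,
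$$
c\,T^{-1/(2\alpha)}(\log T)^{-1/2}\le p_T\le C\,T^{-1/(2\alpha)}.
$$
\end{thm}

\begin{thm}\label{thm:two}
Let $T\ge2$. If $d=2$ and the steps of $S$ are centered with a finite non-singular covariance matrix, then
$$
c\,T^{-1/2}\le p_T\le C\,T^{-1/2}(\log T)^{1/2}.
$$
If $S$ is transient, in any dimension, then
$$
c\,T^{-1/2}(\log T)^{-1/2}\le p_T\le C\,T^{-1/2}.
$$
\end{thm}

These bounds imply those of \cite{AG}, where the power of $T$ is multiplied by $e^{-C\sqrt{\log T}}$ on the left and by $(\log T)^C$ on the right. Both theorems are cases of the estimate \eqref{eq:anywalk} below, which holds for every random walk.

\subsection{Sums of stationary sequences}\label{sec:resseq}
Now let $(X_i)_{i\ge0}$ be a stationary Gaussian sequence of standard normal variables with $r(j):=\EE[X_0X_{|j|}]\ge0$ for all $j$. Assume that
\begin{equation}\label{eq:lrd}
\sum_{i,j=1}^n r(i-j)\sim Kn^{2H}\ell(n),\qquad n\to\infty,
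\end{equation}
with $K>0$, $H\in[\frac12,1)$ and $\ell$ slowly varying.

\begin{thm}\label{thm:seq}
Under these assumptions, for all large $T$,
$$
c\,T^{-(1-H)}\sqrt{\ell(T)}\,(\log T)^{-1/2}\le p_T\le C\,T^{-(1-H)}\sqrt{\ell(T)}.
$$
\end{thm}

Theorem~3 of \cite{AG} is printed with $\ell(T)$ in place of $\sqrt{\ell(T)}$. This is a slip of normalization, corrected in \cite[Theorem~11]{AGP}. It has no effect on the statement in \cite{AG} when $\ell$ lies between two powers of the logarithm, but in general the square root is needed.

In all three theorems the level $0$ may be replaced by any fixed real number. This follows from the inequality, also given in \cite{AG},
\begin{equation}\label{eq:level}
\PP\Big[\max_{k=1,\ldots,T+1}Z_k\le a\Big]\ge\PP[X_0\le a-b]\;\PP\Big[\max_{k=1,\ldots,T}Z_k\le b\Big],\qquad a\in\RR,\ b\ge0.
\end{equation}

\subsection{Quantities related to the persistence probability}
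Let $\tau_T$ be the almost surely unique $k\in\{0,\ldots,T\}$ with $Z_k=M_T$, and let $N_T$ be the number of $k\le T$ with $Z_k>0$.

\begin{thm}\label{thm:tau}
For each of the processes above, all $T\ge2$ and all integers $n\ge1$, both $\PP[\tau_T<n]$ and $\PP[N_T<n]$ lie between $p_T$ and $Cn(\log T)\,p_T$.
\end{thm}

The choice $n=T^{o(1)}$ gives Theorem~4 of \cite{AG}.

\subsection{A complement}\label{sec:ressharp}
For Gaussian sequences, the same approach can be continued to close the gap between the two bounds.

\begin{thm}\label{thm:sharp}
The factor $(\log T)^{-1/2}$ in Theorem~\ref{thm:seq} can be omitted.
\end{thm}

This appears to be new. For fractional Brownian motion in continuous time, exact asymptotics were recently proved by other methods by M\"onch \cite{Moench} for $H<1/2$, and by Hashorva and Novikov \cite{HN} for all $H$. Theorem~\ref{thm:sharp} uses one more tool, Pitt's inequality, and plays no part in the proofs of Theorems~\ref{thm:one}--\ref{thm:tau}.

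\section{Relation to the running maximum}\label{sec:lemma}
Write $\sigma_n:=\EE[Z_n^2]^{1/2}$, and note that $p_n=\PP[M_n=0]$.

\begin{lem}\label{lem:main}
Let $(X_i)_{i\ge0}$ be a stationary sequence with $X_0$ standard normal. Assume that
\begin{itemize}
\item[(A)] $X_i=R_iX_0+Y_i$ for $i\ge1$, where $R_i\ge0$ and the family $(R_i,Y_i)_{i\ge1}$ is independent of $X_0$;
\item[(B)] $\EE[Z_n^+]\ge\kappa\sigma_n$ for some $\kappa>0$ and all $n$.
\end{itemize}
Then, with $L:=\lceil4/\kappa^2\rceil$, for all $n\ge1$,
$$
\frac1{2L\sqrt{\log(L^2n)}}\,\frac{\sigma_n}{n}\le p_n\le\sqrt{2\pi}\,\frac{\sigma_n}{n}.
$$
\end{lem}

\begin{proof}
We use (A) only through Chebyshev's inequality. Let $F=f(X_0)$ and $G=g(X_1,\ldots,X_n)$ be square integrable, where $f$ and $g$ are both non-decreasing or both non-increasing in each coordinate. Then
\begin{equation}\label{eq:cheb}
\EE[FG]\ge\EE[F]\,\EE[G].
\end{equation}
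To see this, define $F'$ and $G'$ by replacing $X_0$ with an independent copy while keeping $(R_i,Y_i)_{i\ge1}$, and take expectations in $(F-F')(G-G')\ge0$. In particular, by stationarity, all covariances of $(X_i)$ are non-negative. Hence $\sigma_n^2\ge n$ and $\sigma_{Ln}^2\ge L\sigma_n^2$.

By stationarity again,
\begin{equation}\label{eq:lindley}
X_0+M_n\deq\max_{k=1,\ldots,n+1}Z_k,\qquad\text{and so}\qquad(X_0+M_n)^+\deq M_{n+1}.
\end{equation}
Put $U_n:=(X_0+M_n)^-$ and $u_n:=\EE[U_n]$. Both are non-increasing in $n$.

\smallskip\noindent{\bf The two moments.}
Since $x^+=x+x^-$ and $\EE[X_0]=0$, the first moment in \eqref{eq:lindley} gives
\begin{equation}\label{eq:first}
\EE[M_{n+1}]-\EE[M_n]=u_n.
\end{equation}
The variable $Z_n-M_n=\min_{0\le k\le n}(X_{k+1}+\dots+X_n)$ is non-decreasing in each $X_i$, so $\EE[X_0M_n]\le\EE[X_0Z_n]$ by \eqref{eq:cheb}. The second moment in \eqref{eq:lindley} therefore gives
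$$
\EE[M_{n+1}^2]-\EE[M_n^2]\le1+2\EE[X_0M_n]\le1+2\EE[X_0Z_n]=\sigma_{n+1}^2-\sigma_n^2.
$$
Summing, we get $\EE[M_n^2]\le\sigma_n^2$. Together with $M_n\ge Z_n^+$ and (B), this shows that $\kappa\sigma_n\le\EE[M_n]\le\sigma_n$. By \eqref{eq:first} and the monotonicity of $(u_n)$,
\begin{equation}\label{eq:order}
nu_n\le\EE[M_n]\le\sigma_n,\qquad
Lnu_n\ge\EE[M_{Ln}]-\EE[M_n]\ge(\kappa\sqrt L-1)\sigma_n\ge\sigma_n.
\end{equation}

\smallskip\noindent{\bf Upper bound.}
We have $U_n\ge X_0^-\ind_{\{M_n=0\}}$, and both factors are non-increasing in the $X_i$. So \eqref{eq:cheb} gives $u_n\ge\EE[X_0^-]\,p_n=p_n/\sqrt{2\pi}$, and we conclude by \eqref{eq:order}.

\smallskip\noindent{\bf Lower bound.}
We have $U_n\le X_0^-$, and $\PP[U_n>0]\le p_{n+1}\le p_n$ by \eqref{eq:lindley}. Thus, for every $b\ge0$,
$$
u_n\le b\,p_n+\EE\big[X_0^-\ind_{\{X_0^->b\}}\big]=b\,p_n+\frac{e^{-b^2/2}}{\sqrt{2\pi}}.
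$$
Take $b:=\sqrt{\log(L^2n)}$. Then $e^{-b^2/2}=1/(L\sqrt n)\le u_n$, by \eqref{eq:order} and $\sigma_n\ge\sqrt n$. Hence
\begin{equation}\label{eq:lower}
u_n\le2\sqrt{\log(L^2n)}\;p_n,
\end{equation}
and we conclude by \eqref{eq:order} once more.
\end{proof}

\section{Proof of Theorems~\ref{thm:one} and~\ref{thm:two}}\label{sec:rwrs}

\subsection{Verification of Lemma~\ref{lem:main} for RWRS}
Let $S$ be any random walk on $\ZZ^d$, and put $X_i:=\xi_{S_i}$ for $i\ge0$. This sequence is stationary, because the pair $((S_{i+1}-S_1)_i,(\xi_{S_1+x})_x)$ has the same law as $(S,\xi)$. Since $X_0=\xi_0$, condition (A) holds with
$$
R_i:=\ind_{\{S_i=0\}},\qquad Y_i:=\xi_{S_i}\ind_{\{S_i\ne0\}}.
$$

For (B), let
$$
g_n:=\sum_{k=0}^{n-1}\PP[S_k=0],\qquad V_n:=\sum_{i,j=1}^n\ind_{\{S_i=S_j\}},\qquad\rho_n:=\#\{S_1,\ldots,S_n\}.
$$
Given $S$, the variable $Z_n$ is centered normal with variance $V_n$. In particular $\sigma_n^2=\EE[V_n]\le2ng_n$.

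We recall the standard bound $g_n\EE[\rho_n]\le2n$. For each $i\in\{1,\ldots,n\}$ with $S_i\notin\{S_1,\ldots,S_{i-1}\}$, count the visits to $S_i$ at the times $i,\ldots,i+n-1$. By the Markov property the total has mean $g_n\EE[\rho_n]$. It is at most $2n$, since no time is counted twice.

As $V_n$ is the sum of the squares of $\rho_n$ occupation times that add up to $n$, we have $V_n\ge n^2/\rho_n$. Jensen's inequality now gives
$$
\sigma_n\ge\EE\big[\sqrt{V_n}\big]\ge\frac{n}{\sqrt{\EE[\rho_n]}}\ge\sqrt{\frac{ng_n}{2}}\ge\frac{\sigma_n}2.
$$
Since $\EE[Z_n^+]=\EE[\sqrt{V_n}]/\sqrt{2\pi}$, condition (B) holds with $\kappa=1/\sqrt{8\pi}$. The same display shows that $\sigma_n$ has the order $\sqrt{ng_n}$. So Lemma~\ref{lem:main} yields, with absolute constants,
\begin{equation}\label{eq:anywalk}
c\,\sqrt{\frac{g_T}{T\log T}}\le p_T\le C\,\sqrt{\frac{g_T}{T}},\qquad T\ge2.
\end{equation}

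\subsection{Conclusion}
If $S$ is transient, then $1\le g_T\le C$. For the other walks we use the lattice local limit theorem, with $\alpha:=2$ in the planar case. It states that there is an integer $q\ge1$, the period, such that $\PP[S_k=0]=0$ unless $q$ divides $k$, and $k^{d/\alpha}\PP[S_k=0]$ has a limit in $(0,\infty)$ along the multiples of $q$. See \cite[Theorem~4.2.1]{IL} for $d=1$. For $d=2$, see \cite[P7.9]{Spitzer}, applied to $(S_{qk})_k$ on the lattice that it generates.

Consequently $g_T$ has the order $T^{1-1/\alpha}$ in Theorem~\ref{thm:one}, and the order $\log T$ in the planar case. Both theorems follow from \eqref{eq:anywalk}.\qed

\section{Proof of Theorem~\ref{thm:seq}}\label{sec:seq}

\subsection{Verification of Lemma~\ref{lem:main}}
Put $R_i:=r(i)$ and $Y_i:=X_i-r(i)X_0$. The $Y_i$ are jointly Gaussian with $X_0$ and uncorrelated with it, so (A) holds. Since $Z_n$ is centered normal, (B) holds with $\kappa=1/\sqrt{2\pi}$. Finally, \eqref{eq:lrd} says that $\sigma_T\sim T^H\sqrt{K\ell(T)}$, so Lemma~\ref{lem:main} gives the theorem.\qed

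\subsection{Proof of (\ref{eq:level})}
In both models the left-hand side equals $\PP[X_0+M_T\le a]$, by \eqref{eq:lindley}. This is at least $\PP[X_0\le a-b,\ M_T\le b]$, to which we apply \eqref{eq:cheb}.\qed

\section{Proof of Theorem~\ref{thm:tau}}

\noindent{\bf Lower bound.} If $M_T=0$, then almost surely $\tau_T=N_T=0$.

\smallskip\noindent{\bf Upper bound.} We first show that
\begin{equation}\label{eq:high}
\PP[M_T\le h]\le Ch\,u_T\qquad\text{for all integers }h\ge1.
\end{equation}
We repeat the upper bound of Lemma~\ref{lem:main} with $j:=h^2$ initial steps instead of one. The variable $M':=\max_{0\le k\le T}(Z_{j+k}-Z_j)$ has the law of $M_T$, and $(Z_j+M')^+\le M_{T+j}$. So by \eqref{eq:first},
$$
\EE[(Z_j+M')^-]\le\EE[M_{T+j}]-\EE[M_T]\le h^2u_T.
$$
Write $Z_j=vW$, where $v:=\sqrt{V_j}$ for RWRS and $v:=\sigma_j$ for Gaussian sequences. Then $v\ge h$, and $W$ is standard normal (and independent of $S$, for RWRS). Gaussian regression on $W$ (given $S$, for RWRS) shows that $(W,X_{j+1},X_{j+2},\ldots)$ satisfies (A). Hence \eqref{eq:cheb} applies to this sequence, and
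$$
\EE[(Z_j+M')^-]\ge h\,\PP[W\le-2,\ M'\le h]\ge h\,\PP[W\le-2]\,\PP[M_T\le h].
$$
This proves \eqref{eq:high}.

Suppose that $\tau_T<n$ or $N_T<n$. Then the last $k\le\tau_T$ with $Z_k\le0$ satisfies $\tau_T-k<n$, so $M_T\le n\max_{1\le i\le T}X_i^+$. With $h:=n\lceil2\sqrt{\log T}\rceil$, the probability of this event is therefore at most
$$
\PP[M_T\le h]+T\,\PP\big[X_0>2\sqrt{\log T}\big]\le Ch\,u_T+1/T.
$$
Since $1/T\le Lu_T$ by \eqref{eq:order}, the claim follows from \eqref{eq:lower}.\qed

\section{Proof of Theorem~\ref{thm:sharp}}
It is enough to show that $\EE[U_{2n}^2]\le Cu_n$. Indeed, the Cauchy--Schwarz inequality and \eqref{eq:order} then give
$$
p_n\ge\PP[U_{2n}>0]\ge\frac{u_{2n}^2}{\EE[U_{2n}^2]}\ge c\,\frac{\sigma_n}{n}.
$$

\noindent{\bf Integration by parts.}
Let $q_{k,j}:=\PP[U_k>0,\ \tau_k\ge j]$. For fixed $(Y_i)$, the variable $U_k$ is a Lipschitz function of $X_0$, and its derivative is almost surely $-(r(0)+\dots+r(\tau_k))\ind_{\{U_k>0\}}$. Since $U_k^2\le-X_0U_k$, Gaussian integration by parts gives
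\begin{equation}\label{eq:ibp}
\EE[U_k^2]\le\sum_{j=0}^kr(j)\,q_{k,j}.
\end{equation}

\noindent{\bf Estimation of $q_{k,j}$.}
Pitt's theorem \cite{Pitt} states that two square integrable, coordinatewise non-increasing functions of a Gaussian vector with non-negative covariances are non-negatively correlated. Let $1\le j\le m$. The event $\{\tau_m\le j\}$ says that for every $k\in(j,m]$ there is $l\le j$ with $Z_k-Z_l\le0$. So its indicator is non-increasing in the $X_i$, as is $U_j$. On this event $U_m=U_j$, whence $u_m\ge u_j\,\PP[\tau_m\le j]$.

For $i=0,\ldots,j-1$, consider the event that $\max_{i<k\le m}Z_k$ is less than $Z_i$ and is attained after time $i+j$. By stationarity it has probability $q_{m-i-1,j}$. These $j$ events are disjoint, and each implies $\tau_m\le j$. Therefore
$$
\sum_{k=m-j}^{m-1}q_{k,j}\le\frac{u_m}{u_j}.
$$
For $1\le j<2n$, cover $\{n,\ldots,2n-1\}$ by $\lceil n/j\rceil\le3n/j$ such blocks, with $m=n+j,\,n+2j,\ldots$ By \eqref{eq:order},
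$$
\frac1n\sum_{k=n}^{2n-1}q_{k,j}\le\frac{3u_n}{ju_j}\le\frac{3Lu_n}{\sigma_j}.
$$

\noindent{\bf Summation.}
For $k\ge n$ we also have $q_{k,0}\le p_n\le\sqrt{2\pi}\,u_n$. Averaging \eqref{eq:ibp} over $k=n,\ldots,2n-1$ and using $U_{2n}\le U_k$, we obtain
$$
\EE[U_{2n}^2]\le u_n\Big(\sqrt{2\pi}+3L\sum_{j\ge1}\frac{r(j)}{\sigma_j}\Big).
$$
Now $(\sigma_j)$ is increasing, and $J\sum_{J\le j<2J}r(j)\le\sigma_{3J}^2\le9\sigma_J^2$ for every $J\ge1$. Hence the series is at most $9\sum_{i\ge0}2^{-i}\sigma_{2^i}$, which is finite because $H<1$.\qed

\end{document}
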